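# Sharp bounds on the fermion resonance propagator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far Dyson summation can take a fermion propagator from the picture "one field, one resonance" when the running width is bounded. For any number of mixed fields, with P and CP violation and at arbitrary coupling, we find the exact maximal weight of an additional narrow resonance. We also bound the opposite-parity background with the optimal exponent. One spinor field can produce a parity doublet at every coupling, but only with a non-perturbatively small weight.

## I. Introduction

Gonchar, Kaloshin and Lomov [1] showed that the dressed propagator of an unstable fermion has the form

$$G(p)=\frac{\Lambda^+}{S^+(W)}+\frac{\Lambda^-}{S^-(W)},\qquad S^\pm=\pm\Big(W-M^A+\frac i2\Gamma^A\Big)-\Big(M^S-\frac i2\Gamma^S\Big).\tag{1}$$

Here $W=\sqrt s$ and $\Lambda^\pm=(1\pm\hat p/W)/2$. The labels $S$ and $A$ mark the parts of the running mass and width that are even and odd in $W$. The odd parts distinguish a fermion from a boson. Because of them the background $1/S^-$ is not fixed by the mass and width, and a resonance needs four parameters. The only restriction found in [1] was $\Gamma^A>\Gamma^S$. It leaves room for an "anti-bosonic" case, $M^S=\Gamma^S=0$, where one field describes two degenerate resonances of opposite parity.

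Formula (1) was later extended to parity violation and mixing [2], to all orders for Dirac and Majorana fields [3], and to degenerate masses [4]. The most general treatment [4] regards the poles as formal power series and assumes that loops do not change their number. Beyond perturbation theory one has the spectral representation [5] and bounds on the residue of a stable nucleon [6]. For a doublet, the spectral sum rule gives only $Z\le1/2$ for the weight of the weaker member, whatever the coupling.

Below we solve the corresponding extremal problems. Suppose that $\Gamma^A\le2\gamma W$ between the threshold $W_0$ and the energies of interest, and put $b=\pi/\gamma$. For a Yukawa loop one can take $b=32\pi^2/g^2$. We prove three results.

1. For $N$ canonically normalized fields, the weight of an $(N+1)$-th narrow state at mass $M$ obeys
$$Z\le\frac12\Big(1-\frac{W_0^2}{M^2}\Big)\frac{b}{e^b-1}.$$
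This value is attained for every $N$, $M$ and $b$. Finite widths are covered by Eq. (12).
2. One field makes both partial waves attractive on at most the fraction $\cosh^{-2}(b/2)$ of the energy range. This value is also attained. For $N$ fields the optimal exponent is the same.
3. If the whole width is bounded, the background denominator stays away from zero outside an exponentially small set of energies. For one field the bound on this set is asymptotically exact.

Our tools have classical origins. Step functions as extremal densities come from the Markov moment problem [7], recently applied to dispersion relations in [8]. We also use Boole's identity [9], and Zygmund's argument for conjugate functions [10] combined with Stahl's theorem [11]. Related sharp inequalities for scalar and matrix Hilbert transforms are given in [12, 13].

## II. Boson loop with a bounded width

We begin with the integral that describes a boson self-energy, with the variable $u$ counted from the threshold:

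$$J(u)=\frac1\pi\int_0^\infty\frac{\rho(t)\,dt}{t-u},\qquad J(u+i0)=H(u)+i\rho(u),\qquad\rho\ge0.\tag{2}$$

Throughout, $b=\pi/\gamma$.

**Complex energy**

Let $u=x+iy=|u|e^{i\varphi}$ with $0<\varphi<\pi$, and let $\rho(t)\le\gamma$ for $t\le x$. Then

$$-b\,\mathrm{Re}\,J\le\ln\Big(1+\frac{b\,\mathrm{Im}\,J}{\sin\varphi}\Big).\tag{3}$$

The region $t>x$ contributes non-negatively to both $\mathrm{Re}\,J$ and $\mathrm{Im}\,J$, so it may be dropped. For $t<x$ the kernels of $-\mathrm{Re}\,J$ and $\mathrm{Im}\,J$ have the ratio $(x-t)/y$, which decreases with $t$. At fixed $\mathrm{Im}\,J$, therefore, $-\mathrm{Re}\,J$ is largest when $\rho=\gamma$ on an interval $[0,t_0]$ and $\rho=0$ elsewhere.

For this density $bJ=\ln(1-t_0/u)$, and $\vartheta=b\,\mathrm{Im}\,J$ is the angle at the vertex $u$ of the triangle $(0,t_0,u)$. The law of sines gives
$$e^{-b\,\mathrm{Re}J}=\frac{\sin(\varphi+\vartheta)}{\sin\varphi}\le1+\frac{\vartheta}{\sin\varphi},$$
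which is (3).

**Real energy**

Now let $\rho$ be a Hermitian $n\times n$ matrix that satisfies $0\le\rho\le\gamma$ and vanishes outside $[0,L]$. For $\beta>0$, let $\nu(u)$ be the number of eigenvalues of $H(u)$ not exceeding $-\beta/b$. We shall show that

$$\frac1L\int_0^L\nu(u)\,du\le D_n(\beta),\tag{4}$$

where

$$D_1(\beta)=\frac1{\cosh^2(\beta/2)},\qquad D_n(\beta)=\frac{2n(\beta-1)}{e^{\beta-1}-\beta}\quad(n\ge2,\ \beta>1).\tag{5}$$

For $n\ge2$ and $\beta\le1$ we use the trivial value $D_n=n$.

By scaling we set $L=1$. It is enough to treat smooth $\rho$. Indeed, smoothing preserves $0\le\rho\le\gamma$, enlarges the support arbitrarily little, and changes $H$ arbitrarily little in $L^2$. The general case then follows from Fatou's lemma, applied along an almost everywhere convergent subsequence with a slightly smaller $\beta$.

**One field**

Suppose that $H\le-\beta/b$ on a finite union $\Omega\subset[0,1]$ of disjoint intervals $[l_j,r_j]$ with total length $\omega$. Define

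$$\Phi(u)=\prod_j\frac{r_j-u}{l_j-u}=1+\sum_j\frac{c_j}{l_j-u},\qquad\Psi=\frac{\Phi-1}{\sqrt\Phi}.$$

Here $c_j>0$ and $\sum c_j=\omega$. On the real axis $\Phi$ is negative inside $\Omega$ and positive outside. Hence $\Psi$ is real outside $\Omega$, while on $\Omega$ we have $\Psi(u+i0)=ih(u)$ with $h>0$.

The function $h$ has only inverse square-root singularities, and $\Psi\simeq-\omega/u$ at infinity. So $\Psi$ has the form (2) with density $h$, and $\int h=\pi\omega$. The Hilbert transform is antisymmetric and $\mathrm{Re}\,\Psi=0$ on $\Omega$, which gives

$$\frac{\pi\omega\beta}{b}\le-\int hH\,du=\int\rho\,\mathrm{Re}\,\Psi\,du\le\gamma\int_{[0,1]\setminus\Omega}\max(\Psi,0)\,du.$$

Boole's identity [9] states that, for $\xi>0$, the set where $\sum c_j/(l_j-u)>\xi$ has length $\sum c_j/\xi$. The decreasing rearrangement of $\max(\Phi-1,0)$ is therefore $\omega/t$. Outside $\Omega$ the function $\Psi$ increases with $\Phi$, so the last integral is at most

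$$\int_0^{1-\omega}\frac{\omega\,dt}{\sqrt{t(t+\omega)}}=2\omega\,\mathrm{arsinh}\sqrt{\frac{1-\omega}{\omega}}.$$

Thus $\sinh^2(\beta/2)\le1/\omega-1$, that is, $\omega\le D_1(\beta)$. For $\beta'<\beta$ the open set $\{H<-\beta'/b\}\cap(0,1)$ is exhausted by finite unions of intervals. Letting $\beta'\to\beta$ proves (4) for $n=1$.

Equality holds for

$$bJ(u)=-\beta+2\,\mathrm{arsinh}\Big[\sinh\frac\beta2\,\sqrt{1-\frac1u}\,\Big].\tag{6}$$

In the upper half-plane the square root lies in the first quadrant, so $0<\mathrm{Im}\,J<\gamma$. The function vanishes at infinity, is real outside $[0,1]$, and grows only logarithmically at zero. Hence it has the form (2). Finally, $H=-\beta/b$ on the interval $\tanh^2(\beta/2)\le u\le1$, whose length is $D_1(\beta)$.

**Mixed fields**

The matrices $H$ and $\rho$ need not commute. We use Stahl's theorem [11]: for Hermitian $X$ and $Y$ there is a positive measure $\mu$, supported between the extreme eigenvalues of $Y$, such that

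$$\mathrm{tr}\,e^{X-tY}=\int e^{-tx}\,d\mu(x).\tag{7}$$

Both sides are entire in $t$.

Take $0<\theta<1$, $a=\theta b$ and $\alpha=\pi\theta/2$. The spectrum of $a\rho$ lies in $[0,2\alpha]$. Equation (7) with $X=-aH$ and $Y=a\rho$, used at $t=i$ and at $t=0$, gives

$$\mathrm{Re}\big[e^{i\alpha}\,\mathrm{tr}\,e^{-a(H+i\rho)}\big]=\int\cos(\alpha-x)\,d\mu\ \ge\ \cos\alpha\ \mathrm{tr}\,e^{-aH}.$$

The function $\mathrm{tr}(e^{-aJ}-1+aJ)$ is analytic in the upper half-plane, continuous up to the real axis, and $O(u^{-2})$ at infinity. Its integral over the real axis therefore vanishes. Multiplying this integral by $e^{i\alpha}$ and taking the real part, we obtain

$$\int\mathrm{tr}\big(e^{-aH}-1+aH\big)\,du\le a\tan\alpha\int\mathrm{tr}\,\rho\,du\le n\pi\theta\tan\frac{\pi\theta}2.\tag{8}$$

The integrand on the left is at least $\nu(u)\,(e^{\theta\beta}-1-\theta\beta)$. Choose $\theta=1-1/\beta$ and use $\cot(\pi/2\beta)\le2\beta/\pi$. This proves (4) for $n\ge2$.

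Taking $n$ copies of (6) gives the value $nD_1(\beta)$. The exponent in $D_n$ is therefore optimal.

## III. Fermion resonance with a bounded width

### A. Dressing and renormalization

For $N$ Dirac or Majorana fields the inverse propagator is

$$S(p)=\hat p\,(A_LP_L+A_RP_R)-BP_L-\bar BP_R,$$

where the coefficients are $N\times N$ matrix functions of $s$. In the rest frame $\gamma^0S$ acts trivially on spin. On chirality and flavour it acts as

$$K(W)=\begin{pmatrix}WA_L&-\bar B\\-B&WA_R\end{pmatrix}.\tag{9}$$

For matrices we write $\mathrm{Re}\,X=(X+X^\dagger)/2$ and $\mathrm{Im}\,X=(X-X^\dagger)/2i$. The width matrix is $\Gamma(W)=2\,\mathrm{Im}\,K(W+i0)$.

For one field with conserved parity, the eigenvalues of $K$ are $S^+$ and $-S^-$ of Eq. (1). The eigenvalues of $\Gamma$ are then $\Gamma^A\pm\Gamma^S$, and $\mathrm{Im}\,A_L=\Gamma^A/2W$.

We make two standard assumptions.

(i) The coefficients are analytic outside the cut $s\ge W_0^2>0$ and obey dispersion relations with at most one subtraction. Moreover, $K(W^*)=K(W)^\dagger$.

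(ii) $\Gamma(W)\ge0$ for $W>W_0$.

Both hold to all orders for a positive spectral representation with a gap in the self-energy [5]. They also hold for the renormalized one-loop propagator, although it has ghost poles.

We normalize the fields by $A_L(-Q^2)=A_R(-Q^2)=1$. A constant redefinition achieves this whenever these two matrices are positive. The value $Q=\infty$ is allowed when no subtraction is needed, and it gives the canonical normalization.

The third assumption measures the coupling.

(iii) Up to some energy $E$,

$$\mathrm{Im}\,A_L\le\gamma\qquad(W_0\le W\le E).\tag{10}$$

No upper bound is imposed above $E$. The same results follow if (10) is imposed on $A_R$ instead.

Introduce $u=(s-W_0^2)/(s+Q^2)$, or $u=s-W_0^2$ when $Q=\infty$, and put $u_E=u(E^2)$. Since

$$\frac{du'}{u'-u}=\frac{(s+Q^2)\,ds'}{(s'+Q^2)(s'-s)},$$

the dispersion relation becomes

$$A_L=1+J(u),\qquad\rho=\mathrm{Im}\,A_L.\tag{11}$$

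The link with Section II is a count of dimensions. Any subspace of dimension $N+k$ in the $2N$-dimensional space of (9) contains $k$ independent purely left-handed vectors. In the expectation value of $K$ on such a vector, the mass terms $B$ and $\bar B$ drop out.

### B. Weight of an additional resonance

Let $z=M+i\Delta$ with $M,\Delta>0$. Suppose that $K(z)$ is invertible and that $\mathrm{Re}\,u(z^2)\le u_E$.

If the propagator has a spectral measure $\varrho$, then

$$-\mathrm{Im}\,K^{-1}(z)=\int\frac{\Delta\,d\varrho(w)}{(w-M)^2+\Delta^2}$$

is the line shape seen with resolution $\Delta$. Denote the $(N+1)$-th largest eigenvalue of $-\mathrm{Im}\,K^{-1}(z)$ by $\lambda$, and suppose that $\lambda>0$. For one field with conserved parity, $\lambda$ is the smaller of the two line shapes of definite parity.

On a subspace $\mathcal V$ of dimension $N+1$ we have $-\mathrm{Im}\,v^\dagger K^{-1}v\ge\lambda|v|^2$. The subspace $K^{-1}\mathcal V$ contains a left-handed unit vector $y$. Put $v=Ky$ and $k=y^\dagger Ky$. Then

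$$\mathrm{Im}\,k\ge\lambda|Ky|^2\ge\lambda|k|^2,\qquad\text{so}\qquad|k|\le1/\lambda.$$

By (11), $k=z(1+J_y)$, where $J_y$ is the scalar integral (2) with density $y^\dagger\rho y$. With $\kappa=\lambda|z|$ we obtain $-\mathrm{Re}\,J_y\ge1-1/\kappa$ and $\mathrm{Im}\,J_y\le1/\kappa$. Inequality (3) now gives

$$\boxed{\,b\le\frac b\kappa+\ln\Big(1+\frac{b}{\kappa\sin\varphi}\Big)\,},\qquad\varphi=\arg u(z^2).\tag{12}$$

No approximation of small widths has been made. The right side decreases with $\kappa$, so any positive lower bound on $\lambda$ may be substituted. One such bound is $Z_\Delta/2\Delta$, where $Z_\Delta$ is the $(N+1)$-th eigenvalue of the spectral weight in $[M-\Delta,M+\Delta]$.

**Narrow states**

Let $W_0<M<E$ and define $Z=\limsup_{\Delta\to0}\Delta\lambda$. This is the $(N+1)$-th eigenvalue of the weight concentrated at $M$. If $Z>0$, then along a suitable sequence $\kappa\to\infty$ and $\kappa\sin\varphi\to2M^2Z\,u'/u$, where $u$ and $u'=du/ds$ are taken at $s=M^2$. Equation (12) becomes

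$$\boxed{\,Z\le Z_*=\frac12\Big(1-\frac{W_0^2}{M^2}\Big)\frac{M^2+Q^2}{W_0^2+Q^2}\,\frac{b}{e^b-1}\,}\tag{13}$$

For $Q=\infty$ this is the formula quoted in the Introduction. The sum-rule value $1/2$ is recovered only when both $b\to0$ and $W_0/M\to0$.

The bound is exact. Take $B=\bar B=0$ and $A_L=A_R=A\cdot1$, with

$$A=1+\frac1b\ln\Big(1-\frac{t_0}u\Big),\qquad t_0=(1-e^{-b})\,u(M^2).\tag{14}$$

This corresponds to the maximal width up to $u=t_0$, followed by a sharp cutoff. At $s=M^2$ we find $A=0$ and $dA/du=(e^b-1)/(bu)$. Hence $K(M)=0$ and $K'(M)=1/Z_*$.

Replacing $b$ in (14) by a larger number produces every smaller positive weight. The example is admissible for Majorana fields too. For $Q=\infty$ it has $\mathrm{Im}\,K>0$ in the whole upper half-plane, so it is free of ghosts. Like every propagator with $B=0$ in our class, it also has a pole at $W=0$.

The extremal states are limits of genuine resonances. Add a small constant density $\epsilon$ on an interval that starts at $t_0$ and contains $u(M^2)$. The function $A$ continues analytically through this interval. By the implicit function theorem its zero moves to a point with
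$$\mathrm{Im}\,u=-\frac{\epsilon}{dA/du}+O(\epsilon^2)<0.$$
Both parities then share one second-sheet pole, whose residue tends to $Z_*$ as $\epsilon\to0$.

### C. Partial waves and background

**Attraction in both parities**

The resonance amplitude is $T=-V^\dagger K^{-1}V$. Here $V$ collects the vertices and phase space, and $VV^\dagger=\Gamma/2$. Its real part is

$$\mathrm{Re}\,T=-(K^{-1}V)^\dagger\,(\mathrm{Re}\,K)\,(K^{-1}V).$$

We call an eigenchannel attractive if its eigenvalue of $\mathrm{Re}\,T$ is positive. This is the situation on the low-energy side of a resonance. The number of attractive channels is at most $\nu_K$, the number of non-positive eigenvalues of $\mathrm{Re}\,K$. For free fields $\nu_K\le N$.

If $\nu_K>N$, then $\mathrm{Re}\,A_L\le0$ on a subspace of dimension at least $\nu_K-N$. For $u<u_E$, the part of the integral (11) over $t>u_E$ is a non-negative matrix. The Hilbert transform of the remaining part therefore has at least $\nu_K-N$ eigenvalues not exceeding $-1$. Applying (4) with $\beta=b$ gives

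$$\boxed{\,\frac1{u_E}\int_0^{u_E}\max(\nu_K-N,0)\,du\le D_N(b)\,}\tag{15}$$

For one field, both partial waves of [1] can thus have positive real parts on at most the fraction $\cosh^{-2}(b/2)$ of the range.

Equality in (15) holds for $N=1$ and $K=W[1+J(u/u_E)]$, with $J$ given by (6) at $\beta=b$. The same example with $N$ copies shows that the exponent is optimal for every $N$.

**Background**

So far the two parities were compared at the same energy. We now treat the background alone, which also covers a partner with a different mass.

Set $Q=0$ and strengthen (iii) to $\Gamma(W)\le2\gamma W$ for all $W>W_0$. With $\sigma=\mathrm{diag}(1,-1)$ in chirality space, the dispersion relations combine into

$$K(W)=K(0)+W+\frac{W^2}{2\pi}\int_{W_0}^\infty\frac{dw}{w^2}\left[\frac{\Gamma(w)}{w-W}-\frac{\sigma\Gamma(w)\sigma}{w+W}\right].\tag{16}$$

The eigenvalues of $K(0)$ are $\pm m_j$, where $m_j\ge0$ are the singular values of $B(0)$. Let $m=\min m_j$. Let $K_{\rm bg}$ be the $N\times N$ block of $K$ on the eigenvectors with eigenvalues $+m_j$. For Eq. (1) with $M^S(0)>0$, this block is $-S^-$.

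Divide (16) by $W$ and put $\upsilon=1-W_0/W$. The first term of the integral becomes $J(\upsilon)$, with density $\Gamma/2w\le\gamma$. The second term is bounded below by

$$-\frac\gamma\pi\int_{W_0}^\infty\frac{W\,dw}{w(w+W)}=-\frac1b\ln\Big(1+\frac W{W_0}\Big).$$

For $W<E$ we again drop the non-negative contribution of $w>E$ to $J$. This leaves

$$\frac{\mathrm{Re}\,K_{\rm bg}}W\ge1+\frac mE-\frac1b\ln\Big(1+\frac E{W_0}\Big)+H(\upsilon),$$

where $H$ is the Hilbert transform of the background block of the density on $[0,1-W_0/E]$.

Fix $c\ge0$, and let $\nu_c(W)$ count the eigenvalues of $\mathrm{Re}\,K_{\rm bg}$ not exceeding $cW$. Whenever the number $\beta$ below is positive, (4) yields

$$\boxed{\,\frac{W_0E}{E-W_0}\int_{W_0}^E\nu_c(W)\,\frac{dW}{W^2}\le D_N(\beta)\,},\qquad\beta=b\Big(1-c+\frac mE\Big)-\ln\Big(1+\frac E{W_0}\Big).\tag{17}$$

If $c>0$, then $\|K_{\rm bg}^{-1}\|<1/(cW)$ wherever $\nu_c=0$. For $c=0$ and one field with conserved parity, (17) limits the set of energies where the opposite-parity wave is attractive at all.

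For $N=1$ the bound is asymptotically exact as $b\to\infty$, with the other parameters fixed and $c<1+m/E$. To see this, conserve parity and give the resonant parity the width $2\gamma w$. For the other parity use the density (6), rescaled to $[0,1-W_0/E]$, with parameter $\beta+\eta$ and fixed $\eta>0$. On the plateau of (6),

$$\frac{\mathrm{Re}\,K_{\rm bg}}W=c-\frac\eta b+m\Big(\frac1W-\frac1E\Big)+\frac1b\ln\frac{E+W_0}{W+W_0}.$$

The plateau ends at $E$ and has length $O(e^{-\beta})$, so this expression is below $c$ for large $b$. The left side of (17) is then at least $D_1(\beta+\eta)\simeq e^{-\eta}D_1(\beta)$, and $\eta$ is arbitrary.

An exceptional set cannot be avoided. A step in the width gives $\mathrm{Re}\,K_{\rm bg}$ a logarithmic singularity at any chosen energy.

### D. Discussion

**Yukawa coupling**

Consider the scalar or pseudoscalar vertex of [1]. Let the decay fermion have mass $m_f$, momentum $q$ and energy $p^0$. The two one-loop widths are $g^2q(p^0\pm m_f)/4\pi W$. Since $4qp^0\le(q+p^0)^2\le W^2$,

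$$\mathrm{Im}\,A_L=\frac{g^2}{32\pi}\,\frac{4qp^0}{W^2}\le\frac{g^2}{32\pi}.\tag{18}$$

Thus (12), (13) and (15) hold with $b=32\pi^2/g^2$, and (17) holds with $b=16\pi^2/g^2$. For several channels $g^2$ is replaced by the sum over channels. Form factors of modulus at most one change nothing.

For example, $g^2/4\pi=1$ in the canonical normalization gives $Z<2\cdot10^{-10}$.

**A visible doublet**

Conversely, suppose that one canonically normalized field makes both waves attractive for $M-\ell<W<M$. This is what the anti-bosonic amplitude of [1] does. Equation (15) with $E=M$ requires

$$\ell\,(2M-\ell)\le\frac{M^2-W_0^2}{\cosh^2(b/2)}.$$

For $W_0=1.08$ GeV, $M=1.5$ GeV and $\ell=0.1$ GeV this gives $b<2.6$. The running width $\Gamma^A$ must then exceed $2.4\,W$ somewhere below the resonance.

**Scope**

The bounds concern the physical sheet and the real axis. They do not count distant poles on other sheets. A pole of the self-energy violates (10), so doublets accompanied by a zero of the propagator, as in [14], are not excluded.

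Sharpness refers to the class defined by our assumptions, not to a particular Lagrangian. For $N\ge2$ the bound (13) is exact, whereas in (15) and (17) we claim only the exponent to be optimal.

The leading-spin part of a spin-3/2 propagator has the same structure [1]. The bounds apply to it whenever it satisfies the same assumptions.

## IV. Conclusion

A bound on the running width strongly restricts the functions in the fermion Breit–Wigner formula. The opposite-parity background is not determined by the mass and width, but it can become resonant only on the exponentially small set (17).

Within our class, the anti-bosonic case suggested in [1] exists at every coupling. A narrow doublet of weight $Z>0$ can be produced if and only if $Z\le Z_*$. Mixing and the violation of P and CP do not raise this limit. For Yukawa couplings it is proportional to $g^{-2}\exp(-32\pi^2/g^2)$ at small $g$, so it is invisible in every order of perturbation theory.
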